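\documentclass[10pt]{amsproc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}[subsection]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{problem}[lemma]{Problem}
\newtheorem{question}[lemma]{Question}
\newtheorem*{thmno}{Theorem}
\newtheorem{ABCthm}{Theorem}
\renewcommand{\theABCthm}{\Alph{ABCthm}}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{notation}[lemma]{Notation}
\newtheorem{construction}[lemma]{Construction}

\newcommand{\FF}{\mathbf{F}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Eoo}{\mathbf{E}_\infty}
\newcommand{\HF}{\mathrm{H}\mathbf{F}_p}
\newcommand{\MU}{\mathrm{MU}}
\newcommand{\BU}{\mathrm{BU}}
\newcommand{\BGL}{\mathrm{BGL}}
\newcommand{\mmod}{/\!\!/}
\newcommand{\bc}[1]{\langle #1\rangle}
\renewcommand{\S}{\mathbb{S}}
\renewcommand{\H}{\mathrm{H}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}

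\title{Bousfield classes of commutative ring spectra via Thom spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By the Hopkins--Mahowald theorem, all nonzero $\Eoo$-rings with $p=0$ are Bousfield equivalent to $\HF$. We show that $\Eoo$-rings with $p^2=0$ fall into infinitely many Bousfield classes, and that the free one receives no nonzero map from $\HF$. In fact, there are infinitely many classes at every chromatic height. This settles, in the negative, whether chromatic data suffice for Hovey's problem of classifying the Bousfield classes of $\Eoo$-rings of finite height. The classes are separated by an invariant called the level, which records how far the homology of a ring lies in the image of Frobenius on the dual Steenrod algebra. We prove that the level of an $\Eoo$ Thom spectrum depends only on its Bousfield class, and we determine exactly which such spectra have the class that their chromatic localizations predict.
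\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Statement of the main results}

This article concerns the following entry in Hovey's problem list \cite{hovey}.

\begin{problem}[Hovey]\label{hovey-problem}
Classify the Bousfield classes of $\Eoo$-ring spectra.
\end{problem}

Work locally at a prime $p$. The \emph{height} of an $\Eoo$-ring $R$ is the supremum of those $n\geq 0$ with $K(n)_*R\neq 0$; it is $-1$ if there are none. Mathew, Naumann, and Noel \cite{mnn} proved that $R$ has height $-1$ if some power of $p$ vanishes in $\pi_0R$. Hahn \cite{hahn} proved that $K(i)_*R\neq0$ whenever $0\leq i\leq n$ and $K(n)_*R\neq 0$. These results describe the chromatic support of $R$. At finite height, one may hope that ordinary homology accounts for everything else. We put this part of Problem \ref{hovey-problem} as follows, where $L^f_{-1}=0$.

\begin{question}\label{main-question}
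Let $R$ be an $\Eoo$-ring of height $n<\infty$ with $\HF\wedge R\neq 0$. Is
$$\bc{R}=\bc{L_n^fR}\vee\bc{\HF}?$$
In particular, is every nonzero $\Eoo$-ring with $p^k=0$ Bousfield equivalent to $\HF$?
\end{question}

The model case is $k=1$, where the answer is supplied by a Thom spectrum.

\begin{thmno}[Hopkins--Mahowald; see {\cite[Theorem 5.1]{acb}}]
The free $\mathbf{E}_2$-ring with $p=0$ is a Thom spectrum over $\Omega^2S^3$, and it is equivalent to $\HF$.
\end{thmno}

The proof finds one Milnor generator in the homology of the Thom spectrum, and then uses Dyer--Lashof operations to reach all the others. Devalapurkar \cite{dev} calls this \emph{Dyer--Lashof hopping}, and applies it to Thom spectra that are meant to model higher chromatic spectra. We apply it to an arbitrary $\Eoo$ Thom spectrum. Hopping can then start at a $p$-power of a Milnor generator, and the Bousfield class turns out to remember which power.

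The dual Steenrod algebra has a chain of sub-Hopf algebras
$$A_*=A_*^{(0)}\supset A_*^{(1)}\supset A_*^{(2)}\supset\cdots,$$
where $A_*^{(1)}$ is the image of $\H_*\MU$, and $A_*^{(e+1)}$ consists of the $p$th powers in $A_*^{(e)}$ for $e\geq1$. The \emph{level} $\ell(R)\in\{0,1,\dots,\infty\}$ of a connected $\Eoo$-ring $R$ is the supremum of those $e$ for which $\H_*R\to A_*$ lands in $A_*^{(e)}$. (See the conventions below for the terms ``connected'' and ``commutative Thom spectrum''.) Some values appear in Table \ref{the-table}, where $\S\mmod p^k$ is the free $\Eoo$-ring with $p^k=0$.

\begin{table}[h]
\centering
\begin{tabular}{c|ccccccc}
$R$ & $\HF$ & $\H\Z_{(p)}$ & $\MU$ & $\mathrm{MSp}$ ($p=2$) & $\S$ & $\MU\wedge\S\mmod p^2$ & $\S\mmod p^2$\\
\hline
Height & $-1$ & $0$ & $\infty$ & $\infty$ & $\infty$ & $-1$ & $-1$\\
Level & $0$ & $0$ & $1$ & $2$ & $\infty$ & $1$ & $\infty$
\end{tabular}
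\vspace{0.3cm}
\caption{Heights and levels of some $\Eoo$-rings.}
\label{the-table}
\end{table}

Our main result is the following.

\begin{ABCthm}\label{main-thm}
Let $R$ be a connected $\Eoo$-ring and $M$ a commutative Thom spectrum, with $\ell(R)<\ell(M)$. Then the function spectrum $F(R,M^\wedge_p)$ vanishes, and some $R$-acyclic spectrum is not $M$-acyclic. In particular, the level of a commutative Thom spectrum depends only on its Bousfield class.
\end{ABCthm}

It follows that the answer to Question \ref{main-question} changes as soon as $p$ is replaced by $p^2$.

\begin{ABCthm}\label{torsion-thm}
For $k\geq2$, the ring $\S\mmod p^k$ receives no nonzero map from a suspension of $\HF$ or of $\MU$, and it is not Bousfield equivalent to $\HF$. Moreover, there is an infinite chain
$$\bc{\HF}<\bc{R_1}<\bc{R_2}<\cdots<\bc{\S\mmod p^2}$$
of Bousfield classes of $\Eoo$-rings in which $p^2=0$.
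\end{ABCthm}

The same happens at every height.

\begin{ABCthm}\label{grid-thm}
For $-1\leq n\leq\infty$ and $1\leq e\leq\infty$, there are commutative Thom spectra $R(n,e)$ of height $n$ and level $e$ such that
$$\bc{R(n,e)}\leq\bc{R(n',e')}\iff n\leq n'\text{ and }e\leq e'.$$
\end{ABCthm}

Among Thom spectra, positive level is the only obstruction. Call a spectrum \emph{$\HF$-nilpotent} if it lies in the thick subcategory generated by $\HF$-modules.

\begin{ABCthm}\label{zero-thm}
A commutative Thom spectrum $M$ has level $0$ if and only if its height $n$ is finite and $\bc{M}=\bc{L_n^fM}\vee\bc{\HF}$. If a power of $p$ vanishes in $\pi_0M$, then $M$ has level $0$ if and only if it is $\HF$-nilpotent.
\end{ABCthm}

These results answer Question \ref{main-question}. They do not solve Problem \ref{hovey-problem} in full: we make no claim that height and level form a complete set of invariants.

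\subsection{Relation to earlier work}

The method of separating Bousfield classes by a Brown--Comenetz dual and the vanishing of an Adams $E_2$-page is Ravenel's \cite[Section 3]{ravenel}. It rests on the injectivity of free modules over large subalgebras of the Steenrod algebra, as developed by Margolis \cite{margolis}. Ravenel used it to distinguish $\S$, the spectra $X(n)$, and $\MU$. Baker \cite{baker-p} used it to place $\mathrm{MSp}$ strictly between $\S$ and $\MU$ at the prime $2$. All of those spectra have infinite height. What is added here is that $\Eoo$-structures force the required freeness at a single well-defined level, and that rings of any height can have any positive level.

At finite height, the failure of the telescope conjecture \cite{bhls} shows that $L_n^fR$ can itself have more than one Bousfield class. The phenomenon studied here is different, since the acyclic spectra we use are killed by every $L_n^f$. The use of Mitchell's complexes in Theorem \ref{zero-thm} follows Hovey and Ravenel \cite{hovey-ravenel}. The rings $\S\mmod p^k$ have been studied by Baker \cite{baker-char}, and their $\mathbf{E}_n$-analogues by Hahn \cite{hahn-en}.

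\subsection{Outline}

Section \ref{background} recalls what we need about Thom spectra and the Steenrod algebra. Section \ref{examples} carries out the hopping argument and constructs Thom spectra of prescribed level and height. Section \ref{proof-section} proves Theorem \ref{main-thm}, and Section \ref{applications} deduces the other theorems. Section \ref{future} lists some open questions.

\subsection*{Conventions}

Spectra are $p$-local, and (co)homology has coefficients in $\FF_p$. We write $\bc{E}\leq\bc{F}$ if every $F$-acyclic spectrum is $E$-acyclic. A ring map $R\to R'$ gives $\bc{R'}\leq\bc{R}$.

An $\Eoo$-ring $R$ is \emph{connected} if it is connective, $\pi_0R$ is a nonzero quotient of $\Z_{(p)}$, and each $\pi_iR$ is finitely generated over $\Z_{(p)}$. There is then an $\Eoo$-map $R\to\HF$. We write $\Lambda(R)\subseteq A_*$ for its image in homology.

A \emph{commutative Thom spectrum} is a nonzero Thom spectrum of an infinite loop map $X\to\BGL_1(\S)$, where $X$ is connected and has finitely many cells in each dimension.

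\section{Background}\label{background}

\subsection{Thom spectra and their duals}

Let $M$ be a commutative Thom spectrum over $X$. Then $\pi_0M$ is the quotient of $\Z_{(p)}$ by the elements $u-1$, where $u$ runs over the image of $\pi_1X\to\Z_{(p)}^\times$. Since $M\neq0$, it follows that $M$ is connected and has a mod $p$ Thom class $U$. The Thom isomorphism $\H_*M\cong\H_*X$ respects products and Dyer--Lashof operations. The map $\H_*M\to A_*$ is dual to $\theta\mapsto\theta U$.

Let $Y$ be a pointed complex with finitely many cells in each dimension. Let $f:\Sigma^\infty Y\to\S$ be a map whose adjoint sends $\pi_0Y$ into $p\Z_{(p)}$. Then $1+f$ defines a map $\Sigma Y\to\BGL_1(\S)$, whose Thom spectrum is the cofiber $Cf$. Let $\S\mmod f$ be the Thom spectrum of its infinite loop extension to $Q\Sigma Y$.

\begin{theorem}[{\cite[Theorem 4.10]{acb}, \cite[Section 2.1]{dev}}]\label{thom-univ}
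The commutative Thom spectrum $\S\mmod f$ is the free $\Eoo$-ring with a nullhomotopy of the composite of $f$ with the unit.
\end{theorem}

Write $IM$ for the Brown--Comenetz dual of $M$.

\begin{lemma}\label{duality}
Let $M$ be a connected $\Eoo$-ring.
\begin{enumerate}
\item $M\wedge IM\neq0$.
\item If $F(R,M^\wedge_p)=0$, then $R\wedge IM=0$.
\item $L_n^fIM=0$ for every $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
The spectrum $IM$ is a nonzero $M$-module, which gives (1). Since the groups $\pi_iM$ are finitely generated, $IIM\simeq M^\wedge_p$. Hence $I(R\wedge IM)\simeq F(R,M^\wedge_p)$, which gives (2). Finally, $IM$ is bounded above with torsion homotopy groups. It therefore lies in the localizing subcategory generated by $\HF$, which $L_n^f$ kills.
\end{proof}

\subsection{The dual Steenrod algebra}

Let $\xi_t$ and $\tau_t$ be the Milnor generators, so that
$$\psi(\xi_t)=\sum_i\xi_{t-i}^{p^i}\otimes\xi_i,\qquad
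\psi(\tau_t)=\tau_t\otimes1+\sum_i\xi_{t-i}^{p^i}\otimes\tau_i.$$

\begin{notation}
For $p=2$, put $y_{e,t}=\xi_t^{2^e}$. For $p$ odd, put $y_{0,t}=\tau_t$, and $y_{e,t}=\xi_t^{p^{e-1}}$ for $e\geq1$. Then $A_*^{(e)}$ is generated by the $y_{s,t}$ with $s\geq e$. Let $\theta_{e,t}\in A$ be the Milnor basis element dual to $y_{e,t}$.
\end{notation}

\begin{theorem}[Steinberger {\cite[Theorems III.2.2 and III.2.3]{bmms}}]\label{steinberger}
Up to sign and modulo decomposables,
$$Q^{p^t}\xi_t\equiv\xi_{t+1},\qquad Q^{p^t}\tau_t\equiv\tau_{t+1},\qquad\beta Q^{p^t}\tau_t\equiv\xi_{t+1}.$$
\end{theorem}

The next lemma is a form of the Milnor--Moore argument. It does not require the map to the Hopf algebra to be surjective.

\begin{lemma}\label{filtration}
Let $R$ be a connected $\Eoo$-ring, let $\Gamma$ be a quotient Hopf algebra of $A_*$, and let $L$ be the image of $\H_*R$ in $\Gamma$. Then $\H_*R$ has a filtration by $\Gamma$-subcomodules, each of whose quotients is in turn filtered with quotients that are sums of shifts of $L$. These filtrations are finite in each degree.
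\end{lemma}

\begin{proof}
The map $\H_*R\to\Gamma$ is one of comodule algebras. Its kernel $J$ is therefore an ideal and a subcomodule, and it lies in positive degrees. Filter $\H_*R$ by the powers of $J$. Each quotient $W=J^n/J^{n+1}$ is an $L$-module in $\Gamma$-comodules. Filter $W$ by the subcomodules $L\cdot W_{\leq m}$.

The quotient $W'=L\cdot W_{\leq m}/L\cdot W_{<m}$ is generated over $L$ by its lowest graded piece $W'_m$, which consists of primitives. We thus get a surjection of comodules $L\otimes W'_m\to W'$. The primitives of the source are $1\otimes W'_m$, and they map injectively. A nonzero bounded below comodule has a nonzero primitive, so the kernel is zero.
\end{proof}

We will combine this with the following observation. Suppose that a module has a filtration which is finite in each degree and has free quotients. Then it is free, as one sees by lifting bases.

\section{Levels, and some Thom spectra}\label{examples}

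\subsection{Hopping at a given level}

\begin{definition}
The \emph{level} $\ell(R)$ of a connected $\Eoo$-ring $R$ is the supremum of those $e$ with $\Lambda(R)\subseteq A_*^{(e)}$.
\end{definition}

The subalgebra $\Lambda(R)$ is closed under Dyer--Lashof operations and satisfies $\psi\Lambda(R)\subseteq A_*\otimes\Lambda(R)$. Since $\Lambda(R\wedge R')$ is generated by $\Lambda(R)$ and $\Lambda(R')$, we have
\begin{equation}\label{min}
\ell(R\wedge R')=\min(\ell(R),\ell(R')).
\end{equation}

\begin{prop}\label{hopping}
Suppose $\ell(R)=e<\infty$. Then for all sufficiently large $t$, the algebra $\Lambda(R)$ contains an element congruent to $y_{e,t}$ modulo the decomposables of $A_*^{(e)}$. If $p$ is odd and $e=0$, the same holds with $\xi_t$ in place of $y_{0,t}$.
\end{prop}

\begin{proof}
We first find one such $t$. Let $\partial_t:A_*^{(e)}\to\FF_p$ extract the coefficient of $y_{e,t}$. Then $\delta_t=(1\otimes\partial_t)\psi$ is a graded derivation of $A_*^{(e)}$. It kills $A_*^{(e+1)}$, kills $y_{e,s}$ for $s<t$, and sends $y_{e,t}$ to $1$.

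Choose $x\in\Lambda(R)$ outside $A_*^{(e+1)}$. Some partial derivative $\partial x/\partial y_{e,t}$ is nonzero; take the largest such $t$. Then
$$\delta_tx=\pm\,\partial x/\partial y_{e,t}\neq0.$$
Since $\psi(x)\in A_*^{(e)}\otimes\Lambda(R)$, the functional $\partial_t$ is nonzero on $\Lambda(R)$. The class $y_{e,t}$ is the only generator of $A_*^{(e)}$ in its degree, so $\Lambda(R)$ contains an element $z$ of the required form.

We now pass from $t$ to $t+1$. By the Cartan formula, the operations $Q^r$ and $\beta Q^r$ preserve decomposables. If $p$ is odd and $e=0$, apply $Q^{p^t}$ and $\beta Q^{p^t}$ to $z$ and use Theorem \ref{steinberger}.

In all other cases $z=w^q$, where $q$ is the power of $p$ with $y_{e,t}=\xi_t^q$, and $w\in\FF_p[\xi_1,\xi_2,\dots]$ is congruent to $\xi_t$ modulo decomposables. This polynomial ring is closed under the $Q^r$: it is $A_*$ for $p=2$, and $\Lambda(\MU)$ for $p$ odd. The Cartan formula gives
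$$Q^{qp^t}z=(Q^{p^t}w)^q,$$
which is congruent to $\pm y_{e,t+1}$ modulo the decomposables of $A_*^{(e)}$.
\end{proof}

\subsection{Thom spectra of finite level}

\begin{construction}
For $1\leq e<\infty$, let $M_e$ be the Thom spectrum of the infinite loop map
$$\BU\xrightarrow{p^{e-1}}\BU\xrightarrow{J}\BGL_1(\S),$$
and let $M_\infty=\S$. Thus $M_1=\MU$. Multiplication by $p$ on $\BU$ induces $\Eoo$-maps $M_{e+1}\to M_e$.
\end{construction}

\begin{lemma}\label{Me}
The ring $M_e$ has level $e$ and height $\infty$.
\end{lemma}

\begin{proof}
The map $M_e\to\MU$ shows that the height is infinite. Under the Thom isomorphism, $\H_*\MU\to A_*$ corresponds to a series $w=\sum_mc_m\otimes m$. Here $m$ runs over the monomials in $A_*^{(1)}$, and $c_m\in\H^*\BU$. The coefficient of $y_{1,1}$ is nonzero.

By the Cartan formula for Thom classes, the series for $M_e$ is
$$w^{p^{e-1}}=\sum_mc_m^{p^{e-1}}\otimes m^{p^{e-1}}.$$
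It involves only elements of $A_*^{(e)}$. Its coefficient of $y_{e,1}$ is nonzero, because $\H^*\BU$ is a polynomial ring.
\end{proof}

\subsection{Thom spectra of infinite level}

\begin{prop}\label{infinite-level}
If $f:\Sigma^\infty Y\to\S$ has Adams filtration at least $2$, then $\ell(\S\mmod f)=\infty$. In particular, $\ell(\S\mmod p^k)=\infty$ for $k\geq2$.
\end{prop}

\begin{proof}
By hypothesis, $\H^*(Cf)$ splits as an $A$-module into $\FF_p\{U\}\oplus\widetilde{\H}^*(\Sigma Y)$. Hence $\H_*(Cf)\to A_*$ is zero in positive degrees.

The homology of $Q\Sigma Y$ is generated by that of $\Sigma Y$ under products and Dyer--Lashof operations. By the Thom isomorphism, $\H_*(\S\mmod f)$ is generated in the same way by $\H_*(Cf)$. The map to $A_*$ respects this structure, so its image is $\FF_p$.
\end{proof}

\begin{construction}\label{Nn}
Let $Y_{-1}=S^0$ and $f_{-1}=p^2$. For $m\geq0$, choose a finite spectrum $W$ of type $m+1$, and put $V=W\wedge DW$. The evaluation map $V\to\S$ is surjective on $K(m+1)$-homology.

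Choose a $v_{m+1}$-self map $v:\Sigma^dV\to V$ \cite{hopkins-smith}. After replacing $v$ by an iterate, we may assume that $d$ is so large that $v$ vanishes in mod $p$ homology, and that $\Sigma^{2d}V$ is the $p$-local suspension spectrum of an $m$-connected finite complex $Y_m$. Let $f_m$ be the composite
$$\Sigma^\infty Y_m\xrightarrow{v^2}V\to\S.$$
For every $m\geq-1$, the map $f_m$ has Adams filtration at least $2$ and is surjective on $K(m+1)$-homology.

Let $N_n=\S\mmod f$, where $f$ is the sum of the $f_m$ on $\bigvee_{m\geq n}Y_m$, and let $N_\infty=\S$. Inclusion of wedge summands gives $\Eoo$-maps $N_{n+1}\to N_n$.
\end{construction}

\begin{lemma}\label{Nn-height}
The ring $N_n$ has level $\infty$ and height $n$. More precisely, $K(h)_*N_n\neq0$ if and only if $h\leq n$.
\end{lemma}

\begin{proof}
The level is given by Proposition \ref{infinite-level}. If $h>n$, then $f_{h-1}$ is surjective on $K(h)$-homology and becomes null in $N_n$. The unit of $K(h)_*N_n$ is therefore zero.

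Suppose $0\leq h\leq n$. Let $E_h$ be a Lubin--Tate theory of height $h$, with $E_0=\H\mathbf{Q}$. Each $Y_m$ with $m\geq n$ has type greater than $h$, so all maps $\Sigma^\infty Y_m\to E_h$ are null. Theorem \ref{thom-univ} gives a ring map $N_n\to E_h$, and hence $K(h)_*N_n\neq0$.
\end{proof}

\section{The level is a Bousfield invariant}\label{proof-section}

\subsection{Statement of the theorem}

By Lemma \ref{duality}, Theorem \ref{main-thm} follows from the next statement; the required acyclic spectrum is $IM$.

\begin{theorem}\label{vanishing}
Let $R$ be a connected $\Eoo$-ring of level $e<\infty$, and let $M$ be a commutative Thom spectrum of level greater than $e$. Then $\Ext_A^{*,*}(\H^*M,\H^*R)=0$ and $F(R,M^\wedge_p)=0$.
\end{theorem}

The argument compares the two sides over the algebra generated by the operations $\theta_{e,t}$ with $t$ large. These act freely on $\H^*R$ because of hopping. They act unstably on $\H^*M$ because $M$ is a Thom spectrum.

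\subsection{The proof of Theorem \ref{vanishing}}

\subsubsection*{Step 1}

We begin by choosing subalgebras $C\subseteq D\subseteq A$. Fix $T\geq e+1$ such that Proposition \ref{hopping} holds for all $t\geq T$. Let $H\subseteq A_*$ be the sub-Hopf algebra generated by $A_*^{(e+1)}$ and by the Milnor generators of index less than $T$. Put $D_*=A_*/H^+A_*$. Explicitly,
$$D_*=\begin{cases}
\bigotimes_{t\geq T}\FF_2[\xi_t]/(\xi_t^{2^{e+1}})&p=2,\\[2pt]
\bigotimes_{t\geq T}\FF_p[\xi_t]/(\xi_t^{p^e})\otimes E(\tau_t)&p>2.
\end{cases}$$
The displayed generators are primitive. Indeed, in a middle term $\xi_{t-i}^{p^i}\otimes\xi_i$ or $\xi_{t-i}^{p^i}\otimes\tau_i$ of the coproduct, the right factor vanishes if $i<T$ and the left factor vanishes if $i\geq T$.

The dual $D\subseteq A$ is therefore a graded commutative sub-Hopf algebra. As an algebra, it is the tensor product of the monogenic algebras on the $\theta_{s,t}$ with $s\leq e$ and $t\geq T$. Each of these is truncated at height $p$, or is exterior if $p$ is odd and $s=0$. Write $D=C\otimes D'$, where $C$ is generated by the $\theta_{e,t}$, and $D'$ by the $\theta_{s,t}$ with $s<e$.

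The algebra $A$ is free over $D$, and $A\mmod D=A\otimes_D\FF_p$ is dual to $H$ \cite{milnor-moore}. Since $\psi H\subseteq H\otimes H$, the algebra $D$ acts trivially on $A\mmod D$.

\subsubsection*{Step 2}

We show that $\H^*R$ is free over $C$. Let $L\subseteq D_*$ be the subalgebra generated by the $y_{e,t}$ with $t\geq T$; this is the image of $A_*^{(e)}$. The image of $\H_*R$ in $D_*$ lies in $L$ because $\ell(R)=e$. By Proposition \ref{hopping} it surjects onto the indecomposables of $L$, so it equals $L$.

The $D$-module dual to $L$ is $D\otimes_{D'}\FF_p$, which is free of rank one over $C$. The claim now follows from Lemma \ref{filtration}.

\subsubsection*{Step 3}

We show that $\Hom_C^*(\H^*M,\H^*R)=0$. Let $X$ be the base space of $M$. Since $\Lambda(M)\subseteq A_*^{(e+1)}\subseteq H$, the algebra $D$ acts trivially on the Thom class. By the Cartan formula, the Thom isomorphism $\H^*X\cong\H^*M$ is then $D$-linear.

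For a finite set $S$ of integers $t\geq T$, put $\theta_S=\prod_{t\in S}\theta_{e,t}$. By Step 1, this is, up to sign, the Milnor basis element dual to $\prod_{t\in S}y_{e,t}$. Its excess is at least $|S|$. Hence $\theta_S$ annihilates $\H^nM$ whenever $|S|>n$.

Let $\varphi:\H^*M\to\H^*R$ be $C$-linear, and suppose that $\varphi(x)\neq0$ for some $x\in\H^nM$. Write $\varphi(x)$ in a $C$-basis of $\H^*R$. Only finitely many of the $\theta_{e,t}$ occur in its coefficients. If $S$ avoids these indices and $|S|>n$, then $\theta_S\varphi(x)\neq0$ while $\theta_Sx=0$. This is a contradiction.

\subsubsection*{Step 4}

We show that $\Ext_C^{*,*}(\H^*M,\H^*R)=0$. Let $C(r)\subseteq C$ be generated by the $\theta_{e,t}$ with $t\leq r$. This is a finite-dimensional self-injective algebra over which $C$ is free. By Step 2, $\H^*R$ is free, and hence injective, over $C(r)$.

Apply the Milnor sequence to $\H^*M=\operatorname{colim}_rC\otimes_{C(r)}\H^*M$. It identifies $\Ext^0_C$ and $\Ext^1_C$ with $\lim$ and $\lim^1$ of the tower
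$$\{\Hom_{C(r)}(\H^*M,\H^*R)\}_r,$$
and shows that the higher Ext groups vanish. The limit is zero by Step 3. In each internal degree, the tower is a decreasing sequence of closed subgroups of a product of finite groups. These groups are compact, so $\lim^1$ is zero as well.

\subsubsection*{Step 5}

We pass from $C$ to $D$, and then from $D$ to $A$. Both inclusions $B\subseteq B'$ have the following two properties:
\begin{enumerate}
\item $B'$ is free as a right $B$-module.
\item For every $B'$-module $K$, the restriction of $B'\otimes_BK$ to $B$ is a sum of shifts of $K$.
\end{enumerate}
For $C\subseteq D$, this is because $D=C\otimes D'$. For $D\subseteq A$, it is because $A\otimes_DK\cong(A\mmod D)\otimes K$ and $D$ acts trivially on the first factor.

Resolve $\H^*M$ by the bar construction relative to $B\subseteq B'$. By (2), each term has the form $B'\otimes_BK$, where $K$ is a sum of shifts of $\H^*M$ as a $B$-module. By (1),
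$$\Ext_{B'}(B'\otimes_BK,\H^*R)\cong\Ext_B(K,\H^*R).$$
So the vanishing of $\Ext_B^{*,*}(\H^*M,\H^*R)$ implies that of $\Ext_{B'}^{*,*}(\H^*M,\H^*R)$. Together with Step 4, this gives $\Ext_A^{*,*}(\H^*M,\H^*R)=0$.

Finally, $M$ is connective, so $M^\wedge_p$ is the totalization of $\HF^{\wedge\bullet+1}\wedge M$. Since $R$ and $M$ are of finite type, the resulting spectral sequence for $F(R,M^\wedge_p)$ has these Ext groups as its $E_2$-page. It converges conditionally, and its $E_2$-page is zero. Hence $F(R,M^\wedge_p)=0$.

This completes the proof of Theorem \ref{vanishing}, and hence of Theorem \ref{main-thm}.

\section{Applications}\label{applications}

\subsection{Infinitely many classes at each height}

\begin{proof}[Proof of Theorem \ref{torsion-thm}]
For $k\geq2$, the ring $\S\mmod p^k$ has level $\infty$ by Proposition \ref{infinite-level}. It is $p$-complete, because $p^k$ annihilates its homotopy groups. The rings $\HF$ and $\MU$ have levels $0$ and $1$, so the first assertion follows from Theorem \ref{main-thm}.

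Put $R_e=M_e\wedge\S\mmod p^2$. This is a commutative Thom spectrum with $p^2=0$, and it has level $e$ by \eqref{min} and Lemma \ref{Me}. The ring maps
$$\S\mmod p^2\to\cdots\to R_2\to R_1\to\HF$$
give the inequalities. They are strict by Theorem \ref{main-thm}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{grid-thm}]
Put $R(n,e)=N_n\wedge M_e$. It has level $e$ by \eqref{min} and Lemmas \ref{Me} and \ref{Nn-height}. Every $K(h)_*M_e$ is nonzero, so the K\"unneth formula shows that $K(h)_*R(n,e)\neq0$ exactly when $h\leq n$.

If $n\leq n'$ and $e\leq e'$, there is a ring map $R(n',e')\to R(n,e)$, which gives the inequality of Bousfield classes. If $n>n'$, then $K(n'+1)$ is acyclic for $R(n',e')$ but not for $R(n,e)$. If $e>e'$, such a spectrum is provided by Theorem \ref{main-thm}.
\end{proof}

\subsection{Rings of level zero}

One direction of Theorem \ref{zero-thm} does not need a Thom spectrum.

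\begin{prop}\label{level-zero}
Let $R$ be a connected $\Eoo$-ring of level $0$. Then $R$ has finite height $n$, and $\bc{R}=\bc{L_n^fR}\vee\bc{\HF}$. If a power of $p$ vanishes in $\pi_0R$, then $R$ is $\HF$-nilpotent.
\end{prop}

\begin{proof}
Write $\Lambda=\Lambda(R)$. Since $\Lambda$ is a left coideal subalgebra, $B_*=A_*/\Lambda^+A_*$ is a quotient Hopf algebra. The argument of Lemma \ref{filtration}, applied to $W=A_*$, shows that $A_*$ is free over $\Lambda$. Hence $\Lambda=A_*\square_{B_*}\FF_p$ by \cite[Theorem 1]{takeuchi}.

We claim that $B_*$ is finite. By Adams and Margolis \cite{adams-margolis}, the kernel of $A_*\to B_*$ is generated by powers of Milnor generators. By Proposition \ref{hopping}, $B_*$ has no indecomposables in large degrees. So all but finitely many Milnor generators vanish in $B_*$. Suppose that some $\xi_t$ is not nilpotent in $B_*$, and take the largest such $t$. For large $r$ we then have
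$$0=\psi(\xi_{2t}^{p^r})=\xi_t^{p^{t+r}}\otimes\xi_t^{p^r}\neq0,$$
which is absurd. This proves the claim, and so the dual $B$ lies in some $A(j)$.

Mitchell \cite{mitchell} constructs a nonzero finite spectrum $V$ whose cohomology is free over $A(j)$, and hence over $B$. It is rationally trivial; let $m+1$ be its type. The module
$$(A\mmod B)\otimes\H^*V\cong A\otimes_B\H^*V$$
is free over $A$. By Lemma \ref{filtration} with $\Gamma=A_*$, so is $\H^*(R\wedge V)$. Thus $R\wedge V$ is a sum of shifts of $\HF$. By the thick subcategory theorem \cite{hopkins-smith}, $R\wedge V'$ is $\HF$-nilpotent for every finite $V'$ of type greater than $m$. In particular, $R$ has some height $n\leq m$.

The fiber of $\S\to L_m^f\S$ is a filtered colimit of such spectra $V'$ \cite{miller}. Therefore $\bc{R}\leq\bc{L_m^fR}\vee\bc{\HF}$. The reverse inequality comes from the ring maps $R\to L_m^fR$ and $R\to\HF$. A $K(h)$-acyclic ring spectrum is acyclic for the telescope of height $h$ \cite[Lemma 2.3]{lmmt}, so $L_m^fR\simeq L_n^fR$.

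Now suppose that a power of $p$ vanishes in $\pi_0R$. Then $n=-1$ by \cite{mnn}, and so $L_m^fR=0$. Hence $R$ is a filtered colimit of finite spectra of type greater than $m$, and its unit factors through one of them, say $V'$. Multiplication then exhibits $R$ as a retract of $R\wedge V'$, which is $\HF$-nilpotent.
\end{proof}

\begin{proof}[Proof of Theorem \ref{zero-thm}]
If $\ell(M)=0$, apply Proposition \ref{level-zero}. Suppose instead that $\ell(M)>0$. By Theorem \ref{vanishing} and Lemma \ref{duality}, the spectrum $IM$ is acyclic for $\HF$. It is also acyclic for $L_n^fM$ for every $n$, since
$$L_n^fM\wedge IM\simeq M\wedge L_n^fIM=0.$$
But $IM$ is not $M$-acyclic. Hence $\bc{M}\neq\bc{L_n^fM}\vee\bc{\HF}$ for every $n$. Moreover, $M$ is not $\HF$-nilpotent, since that would force $\bc{M}\leq\bc{\HF}$.
\end{proof}

\section{Future directions}\label{future}

The following parts of Problem \ref{hovey-problem} are not addressed by our methods.

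\begin{enumerate}
\item Every $\Eoo$-ring with $p^k=0$ has Bousfield class at most $\bc{\S\mmod p^k}$. Do these classes increase strictly with $k$? For $k\geq2$ the rings $\S\mmod p^k$ have isomorphic cohomology as $A$-modules, so primary operations cannot decide this.
\item Are there only countably many $p$-local Bousfield classes of $\Eoo$-rings? Proposition \ref{hopping} is the reason that our examples form a countable family.
\item Theorem \ref{main-thm} uses a Thom class on one side only, to obtain instability. Is there a description of the corresponding Bousfield invariant for connected $\Eoo$-rings that are not Thom spectra?
\end{enumerate}

\end{document}
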